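\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\HSC}{HSC}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\nm}[1]{\left\|#1\right\|}
\numberwithin{equation}{section}

\title[An elementary proof of the optimal eigenvalue estimate]
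{An elementary proof of the optimal first eigenvalue estimate for positive
holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Wang and Yang proved that a compact K\"ahler manifold with holomorphic
sectional curvature at least $2$ has $\lambda_1\geq4$, with equality only for
$(\CP^1,\omega_{\FS})$. We give a short proof that needs no regularity theory
for nonlinear elliptic equations. It rests on a sharp divergence inequality
whose weight is bounded above and below.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound for the Ricci curvature forces a spectral gap. On a
closed Riemannian $m$-manifold with $\Ric\geq(m-1)g$, Lichnerowicz \cite{Lic58}
obtained $\lambda_1\geq m$, and Obata \cite{Oba62} showed that only the unit
sphere attains this value. On a compact K\"ahler manifold of complex dimension
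$n$, the bound $\Ric\geq(n+1)g$ gives $\lambda_1\geq2(n+1)$; see \cite{Fut88}.
Positive holomorphic sectional curvature does not imply positive Ricci
curvature, so these results do not apply to it.

In what follows $(M,\omega_g)$ is a closed connected K\"ahler manifold of
complex dimension $n\geq1$, and $\lambda_1$ is the smallest positive eigenvalue
of $\Delta_d=2\Delta_{\bp}$ on functions. For $T\in T^{1,0}M$ put
\[
\cR(T)=R(T,\overline T,T,\overline T),\qquad
\HSC(T)=\cR(T)/|T|^4\quad(T\neq0).
\]
We scale $\omega_{\FS}$ to have $\HSC\equiv2$. Thus $(\CP^1,\omega_{\FS})$ is a
sphere of radius $1/\sqrt2$, for which $\lambda_1=4$.

Wang and Yang \cite[Theorem 1.4]{WY25} showed that $\HSC\geq2$ implies
$\lambda_1>320/81$. They conjectured the following statement, which was proved
by Fan, Wang and Yang \cite[Theorem 1.1]{FWY26}.

\begin{thm}\label{main}
If $(M,\omega_g)$ has $\HSC\geq2$, then $\lambda_1\geq4$. Moreover,
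$\lambda_1=4$ exactly when $(M,\omega_g)$ is holomorphically isometric to
$(\CP^1,\omega_{\FS})$.
\end{thm}

The constant cannot be improved in any dimension: if $a_j>0$ and $\sum a_j=1$,
then $\prod_{j=1}^n(\CP^1,a_j\omega_{\FS})$ has $\HSC\geq2$ and
$\lambda_1=4/\max_j a_j$ \cite[Example 1.6]{WY25}.

The proof in \cite{FWY26} solves $\re\Div(QW)=f$, where $f$ is a first
eigenfunction, $W=(\nabla u)^{1,0}$ and $Q=|W|^2+\eps$. It then applies to $u$
an integral inequality established for smooth functions. This $Q$ is unbounded,
and the weak solution is shown to be smooth by means of a $C^{1,\alpha}$
regularity theorem for quasilinear equations, followed by Schauder estimates.

Our observation is that a sharp inequality, with no error term, also holds for
the \emph{bounded} weight defined by
\begin{equation}\label{weight-intro}
\frac1Q=\eps+\frac1{|W|^2+\eps}.
\end{equation}
Both sides of this inequality are continuous on the Sobolev space
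$H^2=W^{2,2}$, so a smooth solution is no longer needed. An $H^2$ solution
comes from minimizing on finite-dimensional spaces of eigenfunctions. The only
analytic tools left are the eigenfunction basis of $L^2$, Rellich's theorem,
and the density and chain rule properties of Sobolev spaces. In addition, the
real tensor computation and the product with a flat torus in
\cite[Sections 2 and 3]{FWY26} are replaced by one short identity, and the
equality case does not use Obata's theorem.

We take from \cite{FWY26} the idea of prescribing a nonlinear divergence and
pairing with the eigenfunction, the completion of squares \eqref{squares}, and
the outline of the equality case. Lemma \ref{identity} extends
\cite[Theorem 1.5]{WY25} and the integrated form of the identity behind
\cite[Proposition 3.1]{FWY26}, which correspond to $\Phi=q$ and $\Phi=q^2/2$.
A related formula with a general weight, on Hermitian surfaces, is due to
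J.~Yang \cite[Lemma 3.1]{JY26}. The Galerkin method used in Lemma
\ref{existence} is standard; see \cite[Section 9.1]{Eva10}. No result of these
works is assumed below.

\section{Background and an integral identity}

Integrals are over $M$ with respect to $\omega_g^n/n!$, and $\nm{\cdot}$ is the
$L^2$ norm. We work in a local unitary frame $e_1,\dots,e_n$ of $T^{1,0}M$.
Subscripts on functions denote covariant derivatives, taken from left to right,
and repeated indices are summed. For a $(1,0)$ vector field $F=F^ie_i$, write
$\Div F=\nabla_iF^i$ and $\cD F=\re\Div F$. Then
$\int F\varphi=-\int\varphi\Div F$ for functions $\varphi$.

To a smooth real function $u$ we attach
\begin{gather*}
W=u_{\bar i}e_i,\qquad q=|W|^2,\qquad t=u_{i\bar i}=-\Delta_{\bp}u,\qquad
A=(u_{ij}),\qquad B=(u_{i\bar j}),\\
b_i=u_{i\bar j}u_j,\qquad c_i=u_{ij}u_{\bar j},\qquad
\beta=b_iu_{\bar i},\qquad \gamma=c_iu_{\bar i}.
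\end{gather*}
Here $\beta$ is real, $q_i=b_i+c_i$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
\beta^2\leq q^2|B|^2,\qquad |\gamma|^2\leq q|c|^2.
\end{equation}
For any smooth real function $\psi=\psi(q)$, the product rule gives
\begin{equation}\label{div}
\Div(\psi W)=\psi t+\psi'(\beta+\gamma).
\end{equation}
On a K\"ahler manifold the Ricci identities read
\begin{equation}\label{ricci}
u_{ij\bar k}-u_{i\bar kj}=R_{j\bar ki\bar l}\,u_l,\qquad
u_{j\bar ii}=u_{\bar iji}=t_j.
\end{equation}
Applied to $q=u_ju_{\bar j}$, they yield the usual Bochner formula
\begin{equation}\label{bochner}
q_{i\bar i}=|A|^2+|B|^2+2\re Wt+\Ric(W,\overline W).
\end{equation}

\begin{lemma}\label{identity}
For every smooth real function $\Phi=\Phi(q)$,
\begin{equation}\label{eq-identity}
\int\Phi'\,\cR(W)=\int\Big[\Phi\,(t^2-|B|^2)+2\Phi'\,(t\beta-|c|^2)
+\Phi''\,(\beta^2-|\gamma|^2)\Big].
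\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\gamma=u_{ij}u_{\bar i}u_{\bar j}$ and
$\beta=u_{i\bar k}u_{\bar i}u_k$, we find
\[
\overline W\gamma=u_{ij\bar k}u_{\bar i}u_{\bar j}u_k+2|c|^2,\qquad
W\beta=u_{i\bar kj}u_{\bar i}u_{\bar j}u_k+(b_i+c_i)\overline{b_i}.
\]
Hence \eqref{ricci} gives
\[
\cR(W)=\overline W\gamma-W\beta+q_i\overline{b_i}-2|c|^2.
\]
Multiply by $\Phi'$ and integrate by parts. By \eqref{div},
\begin{align*}
\int\Phi'(\overline W\gamma-W\beta)
&=\int\Big[\beta\Div(\Phi'W)-\gamma\,\overline{\Div(\Phi'W)}\Big]\\
&=\int\Big[\Phi't(\beta-\gamma)+\Phi''(\beta^2-|\gamma|^2)\Big].
\end{align*}
Since $\Phi'q_i=\nabla_i\Phi$, and $\nabla_i\overline{b_i}=Wt+|B|^2$ by
\eqref{ricci}, we also have
\[
\int\Phi'q_i\overline{b_i}=-\int\Phi\,(Wt+|B|^2)
=\int\Big[\Phi\,(t^2-|B|^2)+\Phi't(\beta+\gamma)\Big].
\]
The terms $\Phi't\gamma$ cancel in the sum, which leaves \eqref{eq-identity}.
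\end{proof}

\section{A divergence inequality with a bounded weight}

For $0<\eps\leq1$, define functions of $q\geq0$ by
\[
s=q+\eps,\qquad \theta=\frac1{1+\eps s}\in(0,1),\qquad Q=\theta s.
\]
This $Q$ is the weight \eqref{weight-intro}. It satisfies
\begin{equation}\label{weight}
Q'=\theta^2,\qquad 1-\theta=\eps Q,\qquad \theta^2q\leq Q\leq s,\qquad
\frac\eps2\leq Q\leq\frac1\eps.
\end{equation}
In particular, the map $W\mapsto QW$ has bounded derivative. So for $u\in H^2$
the field $QW$ lies in $H^1$, and \eqref{div} holds almost everywhere with
$\psi=Q$.

\begin{prop}\label{inequality}
Every real $u\in H^2(M)$ satisfies
\begin{equation}\label{eq-inequality}
\int\theta^2Q\,\cR(W)\leq\int\big(\cD(QW)\big)^2.
\end{equation}
\end{prop}

\begin{proof}
First let $u$ be smooth, and put
\[
x=Qt,\qquad y=\theta^2\beta,\qquad z=\theta^2\re\gamma,
\]
so that $\cD(QW)=x+y+z$. In Lemma \ref{identity} choose $\Phi=Q^2/2$. Since
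$\theta'=-\eps\theta^2$,
\[
\Phi=\tfrac12\theta^2s^2,\qquad \Phi'=\theta^2Q=\theta^3s,\qquad
\Phi''=3\theta^4-2\theta^3.
\]
We split the integrand on the right of \eqref{eq-identity} into three parts.
Using \eqref{CS}, $q\leq s$ and $\theta\leq1$, we get
\begin{align*}
\Phi t^2+2\Phi't\beta&=\tfrac12x^2+2xy,\\
\Phi''\beta^2-\Phi|B|^2
&\leq\big(3\theta^4-2\theta^3-\tfrac12\theta^2\big)\beta^2\leq\tfrac12y^2,\\
-\Phi''|\gamma|^2-2\Phi'|c|^2&\leq-3\theta^4|\gamma|^2\leq-3z^2.
\end{align*}
The sum of the three bounds is
\begin{equation}\label{squares}
\tfrac12x^2+2xy+\tfrac12y^2-3z^2
=(x+y+z)^2-\tfrac12(x+2z)^2-\tfrac12(y+2z)^2,
\end{equation}
and \eqref{eq-inequality} follows.

For general $u$, take smooth functions converging to $u$ in $H^2$, with
gradients converging almost everywhere. The left integrand in
\eqref{eq-inequality} is a continuous function of $W$, and it is bounded
because $\theta^2Qq^2\leq Q^3\leq\eps^{-3}$. By \eqref{div} and \eqref{weight},
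$\cD(QW)$ is linear in $\nabla^2u$, with coefficients that are bounded
continuous functions of $W$. Both sides therefore pass to the limit by
dominated convergence.
\end{proof}

\section{Proof of the main theorem}

Put $\lambda=\lambda_1/2$. Fix a real function $f$ with $\Delta_{\bp}f=\lambda f$
and $\nm f=1$, and let $V=f_{\bar i}e_i$. Then $\int f=0$ and
$\nm V^2=\lambda$. Below, $C$ denotes constants depending only on
$(M,\omega_g)$ and $f$. We shall use the inequality
\begin{equation}\label{q-bound}
q\leq1+2Qq,
\end{equation}
which holds because $Q\geq1/2$ whenever $q\geq1$.

\begin{lemma}\label{existence}
For each $0<\eps\leq1$ there is a real $u\in H^2(M)$ such that
\[
\cD(QW)=f\qquad\text{and}\qquad\int Qq\leq C.
\]
\end{lemma}

\begin{proof}
Let $E_N$ be the real span of the first $N$ nonconstant eigenfunctions in an
orthonormal eigenbasis. Let $\Psi$ be the primitive of $Q$ with $\Psi(0)=0$.
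Since $\Psi(q)\geq\eps q/2$, the functional $u\mapsto\int(\Psi(q)+2fu)$ attains
its minimum on the finite-dimensional space $E_N$. A minimizer $u=u_N$ is smooth
and satisfies
\begin{equation}\label{galerkin}
\int v\,\cD(QW)=\int vf\qquad\text{for all }v\in E_N.
\end{equation}
Take $v=u$. As $\lambda\nm u^2\leq\int q$, we obtain from \eqref{q-bound}
\[
\int Qq=-\int fu\leq C\Big(\int q\Big)^{1/2}
\leq C\Big(\Vol(M)+2\int Qq\Big)^{1/2}.
\]
Hence $\int Qq\leq C$ and $\int q\leq C$.

Next multiply \eqref{bochner} by $Q$ and integrate. The left side becomes
$-\int Q'|\p q|^2\leq0$. Since $t\in E_N$, equation \eqref{galerkin} gives
\[
-\re\int QWt=\int t\,\cD(QW)=\int tf=-\re\int Wf\leq C.
\]
Consequently
\[
\frac\eps2\int\big(|A|^2+|B|^2\big)\leq C-\int Q\Ric(W,\overline W)\leq C.
\]
For fixed $\eps$, the sequence $u_N$ is thus bounded in $H^2$. By Rellich's
theorem, a subsequence converges in $H^1$ to some $u\in H^2$. The fields $QW$
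then converge in $L^2$, because $W\mapsto QW$ is Lipschitz. So the bound
$\int Qq\leq C$ persists, and so does \eqref{galerkin} for each fixed
eigenfunction $v$, by integration by parts. The function $\cD(QW)-f\in L^2$ is
therefore orthogonal to all nonconstant eigenfunctions. It also has mean zero,
so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On $T^{1,0}M$ consider $\cH(T)=(\HSC(T)-2)|T|^2$, with $\cH(0)=0$. This
function is continuous and nonnegative. Take $u$ from Lemma \ref{existence} and
set $Y_\eps=\theta^2qW$. Then
\[
\cH(Y_\eps)+2|Y_\eps|^2=\theta^4q\,\cR(W)\leq\theta^2Q\,\cR(W),
\]
so Proposition \ref{inequality} yields
\begin{equation}\label{upper}
\int\cH(Y_\eps)+2\nm{Y_\eps}^2\leq\int f^2=1.
\end{equation}

We now compare $Y_\eps$ with $QW$. By \eqref{weight}, we have
$Q-\theta^2q=\eps Q^2+\eps\theta^2$ and
\[
\eps Q^2\sqrt q\leq\sqrt\eps\,Q^{3/2}\sqrt q\leq\sqrt\eps\,Qs
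\leq\sqrt\eps\,(1+Qq).
\]
Also $\eps\theta^2\sqrt q\leq\eps(1+q)/2\leq\sqrt\eps\,(1+Qq)$ by
\eqref{q-bound}. Hence $\int|QW-Y_\eps|\leq C\sqrt\eps$. Since $V$ is bounded,
\[
\re\int g(Y_\eps,\overline V)=\re\int QWf+O(\sqrt\eps)
=-\int f\,\cD(QW)+O(\sqrt\eps)=-1+O(\sqrt\eps).
\]
Thus $\nm{Y_\eps+V/\lambda}^2=\nm{Y_\eps}^2-1/\lambda+O(\sqrt\eps)$, and
\eqref{upper} becomes
\begin{equation}\label{final}
\int\cH(Y_\eps)+2\nm{Y_\eps+V/\lambda}^2\leq1-\frac2\lambda+C\sqrt\eps.
\end{equation}
The left side is nonnegative. Letting $\eps\to0$ gives $\lambda\geq2$, that is,
$\lambda_1\geq4$.

\medskip

Now assume $\lambda=2$. By \eqref{final}, $\int\cH(Y_\eps)\to0$, and
$Y_\eps\to-V/2$ in $L^2$, hence almost everywhere along a sequence. Fatou's
lemma and the continuity of $\cH$ show that $\HSC(V)=2$ wherever $V\neq0$.

At such a point we use a classical second variation argument (compare
\cite[Lemma 6.1]{Yan18}). Choose the frame with $e_1=V/|V|$. For a fixed
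$j\geq2$, average the inequality $\cR(e_1+we_j)\geq2(1+|w|^2)^2$ over the circle
$|w|=r$. This gives
\[
2+4r^2R_{1\bar1j\bar j}+r^4R_{j\bar jj\bar j}\geq2(1+r^2)^2
\qquad\text{(no summation)}.
\]
Letting $r\to0$, we get $R_{1\bar1j\bar j}\geq1$. Therefore
$\Ric(V,\overline V)\geq(n+1)|V|^2$ on $M$.

Finally take $u=f$, so that $W=V$, $t=-2f$ and $\nm V^2=2$. Lemma
\ref{identity} with $\Phi=1$ gives $\int|B|^2=\int t^2=4$. Integrating
\eqref{bochner}, we obtain
\[
4=\int|A|^2+\int\Ric(V,\overline V)\geq\int|A|^2+2(n+1).
\]
So $n=1$ and $A=0$. The latter means that $V$ is holomorphic. As
$V\not\equiv0$, its zeros are isolated, and the Gaussian curvature is
identically $2$. A closed connected oriented surface of constant curvature $2$
is a round sphere of radius $1/\sqrt2$, and an orientation-preserving isometry
onto $(\CP^1,\omega_{\FS})$ is holomorphic. Conversely,
$(\CP^1,\omega_{\FS})$ has $\lambda_1=4$.
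\end{proof}

\begin{thebibliography}{FWY26}

\bibitem[Eva10]{Eva10}
L.~C. Evans, \emph{Partial Differential Equations}, 2nd ed., Graduate Studies in
Mathematics 19, American Mathematical Society, 2010.

\bibitem[FWY26]{FWY26}
J.~Fan, M.~Wang and X.~Yang, \emph{Optimal first eigenvalue estimates for
positive holomorphic sectional curvature}, arXiv:2611.30482.

\bibitem[Fut88]{Fut88}
A.~Futaki, \emph{K\"ahler--Einstein Metrics and Integral Invariants}, Lecture
Notes in Mathematics 1314, Springer, 1988.

\bibitem[Lic58]{Lic58}
A.~Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod,
Paris, 1958.

\bibitem[Oba62]{Oba62}
M.~Obata, \emph{Certain conditions for a Riemannian manifold to be isometric
with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem[WY25]{WY25}
M.~Wang and X.~Yang, \emph{First eigenvalue estimates on complete K\"ahler
manifolds}, arXiv:2507.09203.

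\bibitem[JY26]{JY26}
J.~Yang, \emph{Holomorphic sectional curvature and spectral estimates on
Hermitian surfaces}, arXiv:2611.39400.

\bibitem[Yan18]{Yan18}
X.~Yang, \emph{RC-positivity, rational connectedness and Yau's conjecture},
Camb. J. Math. \textbf{6} (2018), 183--212.

\end{thebibliography}

\end{document}
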